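# A short proof of the Kapulkin–Lumsdaine theorem on homotopical inverse diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapulkin and Lumsdaine proved that inverse diagrams in a category with attributes form a model of type theory, and that homotopical diagrams form a submodel. They also proved that restriction along an injection of index categories is a local fibration, and restriction along a homotopy equivalence is a local equivalence. We give a short proof of all of this, including strict stability and functoriality. The model is given by explicit formulas, and its homotopy theory rests on one lifting lemma. The last assertion needs a hypothesis that the original proof uses but its statement omits. We determine the exact hypothesis.

## 1. Introduction

An *ordered inverse category* is a category $I$ with no infinite chain $i_0\to i_1\to\cdots$ of non-identity arrows, in which the set $[i]$ of arrows out of each object $i$ is finite and totally ordered, with $\beta\alpha<\alpha$ whenever $\beta\neq\mathrm{id}$. An *ordered discrete opfibration* $u:J\to I$ is a functor inducing order-preserving bijections $[j]\to[uj]$.

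A category is *homotopical* if it has a class of *marked* arrows containing the identities and satisfying 2-out-of-6. A functor is homotopical if it preserves marked arrows. Such a functor $u$ is a *homotopy equivalence* if there is a homotopical $v$ for which $uv$ and $vu$ are joined to the identities by zigzags of natural transformations with marked components. The remaining terms are defined where they are used.

**Theorem.** Let $\mathbf C$ be a category with attributes (CwA) and $I$ an ordered inverse category.

1. Diagrams $I\to\mathbf C$ and Reedy types form a CwA $\mathbf C^I$, functorially in CwA maps and ordered discrete opfibrations. Each of unit, $\Sigma$, $\mathrm{Id}$, $\Pi$, $\Pi_\eta$ and $\Pi_{\rm ext}$ structure passes from $\mathbf C$ to $\mathbf C^I$, and the functorial action respects it.
2. Let $\mathbf C$ have Id-types and let $I$ be homotopical. Homotopical diagrams and Reedy types form a sub-CwA $\mathbf C^I_h$, functorially in homotopical CwA maps and homotopical ordered discrete opfibrations. It is closed under Id-types, and under $\Sigma$- and unit types when $\mathbf C$ has them. It is closed under $\Pi_{\rm ext}$-structure when $\mathbf C$ has it and all arrows of $I$ are marked.
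3. Let $\mathbf C$ have Id-types, and let $u:J\to I$ be a homotopical ordered discrete opfibration.
   - (a) If $u$ is injective, then $u^*:\mathbf C^I_h\to\mathbf C^J_h$ is a local fibration.
   - (b) If $u$ is a homotopy equivalence, then $u^*$ has weak term lifting. It is a local equivalence if $\mathbf C$ has $\Sigma$-types, or more generally if

$$\text{every nonempty telescope in }\mathbf C\text{ is equivalent to a single type.}\tag{S}$$

This is [KL21, Theorem 7.1], with one necessary correction. There, 3(b) is stated with Id-types alone, although its proof uses $\Sigma$-types (Lemmas 6.4–6.6). Section 7 shows that (S) is necessary and can fail. The applications in [KL18] assume $\Sigma$-types and are unaffected.

### Previous work

The only proof of the whole theorem that I know is the original one. Several parts have analogues elsewhere.

- Reedy diagrams in fibration categories are treated in [RB, Sz].
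- Shulman [Sh] constructs inverse diagram models in type-theoretic fibration categories. Dependent products in inverse diagrams are studied further in [FKL], and generalized inverse diagrams in tribes in [Ch].
- Kapulkin and Li [KLi] adapt the $\Pi$-closure argument of [KL21] to fibration categories, under a weaker condition on the marked arrows.
- Reading inverse diagrams as dependent contexts goes back to Makkai [Ma]. Explicit telescope formulas for semi-simplicial shapes appear in [KS].

### What is new

Besides the exact hypothesis (S), the contribution is the proof. It is simpler in four ways.

- **The model is defined by one formula**, equation (1). This replaces the weak Reedy types, cylinders, Reedy limits, comprehension categories and strictification of [KL21, §3].
- **One lifting lemma drives the homotopy theory.** We define identity types so that each step of Lemma 4 is exactly a lifting problem in $\mathbf C$. The lemma yields the characterization of equivalences, function extensionality, equivalence lifting and the computation of homotopy categories.
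- **Extensionality is used only through precomposition.** Invertibility of precomposition can be checked one component at a time, so it passes to telescopes and to diagrams. We need neither strong function extensionality nor products over levelwise extensions.
- **Part 3(b) follows from 2-out-of-6.** This replaces the zigzag improvement, square completion, grid completion and adjointification of [KL21, §6.2]. It also treats types and terms together.

Eliminators and the comparison map in §5 come from [KL21]. Lemma 3(a) adapts the last step of Voevodsky's proof that univalence implies function extensionality [GKL], with the normalization described in [Lu]. The 2-out-of-6 argument is the classical way of handling moving base points [Ha, Proposition 1.18]. No result about diagrams is quoted: the only type-theoretic imports are (F1) and (F2) below.

## 2. Preliminaries in a single CwA

A CwA is a category with a terminal object, a presheaf of types, and projections $\Gamma.A\to\Gamma$ for which substitution gives pullback squares. CwA maps preserve this structure strictly. We use variables as in type theory and suppress weakening. Terms are sections of projections, and $=$ is strict equality.

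A *telescope* over $\Gamma$ is a finite, possibly empty, sequence of types, each over the extension by its predecessors. A map $X\to Y$ of telescopes is a map $\Gamma.X\to\Gamma.Y$ over $\Gamma$. For $f:\Delta\to\Gamma$ and a telescope $E$ over $\Gamma$, write $f.E:\Delta.f^*E\to\Gamma.E$.

An *eliminator* for $c:X\to Y$ is an operation, available after any substitution in $\Gamma$ and commuting with such substitutions. It takes a telescope of parameters $E(y)$, a type $T(y,e)$ and a term $d(x,e):T(cx,e)$, and returns
$$s(y,e):T(y,e)\qquad\text{with}\qquad s(cx,e)=d(x,e).$$
By iteration, $T$ may be a telescope.

As in [KL21], unit, $\Sigma$ and Id structures consist of type formers with constructors
$$\star:\varnothing\to1,\qquad \mathrm{pair}:A.B\to\Sigma_AB,\qquad \mathrm{refl}:A\to A.A.\mathrm{Id}_A,$$
and eliminators for these. A *path* $a\sim b$ is a term of $\mathrm{Id}(a,b)$.

A $\Pi$-structure has abstraction and application with the $\beta$-rule, and $\Pi_\eta$ adds the $\eta$-rule. A $\Pi_{\rm ext}$-structure further provides $\mathrm{ext}(h):f\sim g$ for $h:\Pi_x\mathrm{Id}(fx,gx)$, and a path $\mathrm{ext}(\lambda x.\mathrm{refl})\sim\mathrm{refl}$. All operations commute strictly with substitution.

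### Equivalences

Assume that $\mathbf C$ has Id-types. We use two standard facts.

**(F1)** Telescopes are the types of a CwA $\mathbf C^{\rm tel}$ on the same category, and it has Id-types [Ga, Proposition 3.3.1].

Thus the usual path algebra applies to telescopes. Maps of telescopes over $\Gamma$, modulo pointwise paths (*homotopies*), form a category. An *equivalence* is a map that is invertible in this category. Equivalences satisfy 2-out-of-3 and are stable under substitution.

**(F2)** For $f:X\to Y$, put $\mathrm{fib}_f(y)=(x:X,\ p:\mathrm{Id}(fx,y))$. The map $X\to Y.\mathrm{fib}_f$ given by $x\mapsto(fx,x,\mathrm{refl})$ is an equivalence. If $f$ is an equivalence, there is a term $c(y):\mathrm{fib}_f(y)$ with paths $c(y)\sim z$ for $z:\mathrm{fib}_f(y)$ [UF, Lemma 4.8.2, Theorems 4.2.3 and 4.2.6].

With telescopes in place of $\Sigma$-types, the proofs of (F2) use only path induction.

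Let $f:\Delta\to\Gamma$ be any map, and let $E$ range over telescopes over $\Gamma$.

- The map $f$ *lifts terms* if, for every type $B$ over $\Gamma.E$ and term $b$ of $f^*B$, there is a term $\bar b$ of $B$ with $f^*\bar b\sim b$.
- It *lifts types* if every type over $\Delta.f^*E$ is equivalent to $f^*\bar B$ for some type $\bar B$ over $\Gamma.E$.
- It is a *weak equivalence* if it does both. These are the general equivalences of [KL21].

Both properties are closed under composition and under $f\mapsto f.E$. Both extend from types to telescopes: lift the first entry, transport the rest along the resulting path or equivalence, and repeat.

If $f$ lifts terms, then $f^*$ is *bijective* on terms modulo paths, because terms of identity types lift too. Hence $f^*$ is bijective on homotopy classes of maps of telescopes, and reflects equivalences.

**Lemma 1** (cf. [KL18, Proposition 4.6]). For a map $f:X\to Y$ of telescopes over $\Gamma$, the following are equivalent: $f$ is an equivalence; $f$ lifts terms; $f$ is a weak equivalence. In particular, a map with an eliminator is an equivalence.

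*Proof.* Suppose that $f$ lifts terms. Lifting the variable $x$ gives $g:Y\to X$ with $gfx\sim x$. Then $\mathrm{Id}(fgy,y)$ has a term when $y=fx$. Lifting this term gives $fgy\sim y$, so $f$ is an equivalence.

Suppose that $f$ is an equivalence, and let $b(x,e):B(fx,e)$. For $p:y_0\sim y$ and $e:E(y)$, path induction gives $p^*e:E(y_0)$ and $p_!:B(y_0,p^*e)\to B(y,e)$, both trivial when $p=\mathrm{refl}$. For $(x,p):\mathrm{fib}_f(y)$ put $b'(y,x,p,e)=p_!\,b(x,p^*e)$, and set $\bar b(y,e)=b'(y,c(y),e)$. The path $c(fx)\sim(x,\mathrm{refl})$ gives $\bar b(fx,e)\sim b(x,e)$. So $f$ lifts terms.

In that case $f.E$ lifts terms too, and so has a homotopy inverse $g$. Transport gives $B\simeq(f.E)^*g^*B$ for every type $B$ over its domain. So $f$ also lifts types. ∎

A map $c:X.X'\to Y.Y'$ is *triangular* if $c(x,x')=(c_1x,\,c_2(x,x'))$. Its *diagonal entries* are $c_1$ and the map $c_2:X'\to c_1^*Y'$ over $\Gamma.X$. We use the same words for any finite number of blocks.

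**Lemma 2.**

- (a) Eliminators for the diagonal entries give an eliminator for $c$. This does not require Id-types.
- (b) If $c_1$ is an equivalence, then $c$ is an equivalence if and only if $c_2$ is. Hence a triangular map whose diagonal entries are equivalences is an equivalence.

*Proof.* We have $c=(c_1.Y')\circ c_2$. For (a), eliminate along $c_2$, and then along $c_1$ with $Y'$ among the parameters. For (b), Lemma 1 shows that $c_1.Y'$ is an equivalence, and that $c_2$ is an equivalence over $\Gamma.X$ if and only if it is one over $\Gamma$. Apply 2-out-of-3. ∎

### Products

For a telescope $X$, let $\Pi_XB$ be the iterated product. For telescopes in the codomain, put $\Pi_X\varnothing=\varnothing$ and
$$\Pi_X(Y.B)=\big(f:\Pi_XY,\ \ \Pi_{x:X}B(x,fx)\big).$$
Abstraction and application are defined entry by entry, and inherit the $\beta$- and $\eta$-rules.

**Lemma 3.** Assume Id and $\Pi_\eta$.

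- (a) Let $D=(x:X,\ y,y':Y(x),\ p:\mathrm{Id}(y,y'))$, and let $r:X.Y\to D$ be reflexivity. If precomposition $r^*:\Pi_DY\to\Pi_{X.Y}Y$ is an equivalence, then $\Pi_XY$ has an operation $\mathrm{ext}$ with its computation path.
- (b) Assume $\Pi_{\rm ext}$. Then precomposition with an equivalence $w:X'\to X$ is an equivalence $\Pi_XY\to\Pi_{X'}w^*Y$. Postcomposition with an equivalence $Y\to Y'$ over $\Gamma.X$ is an equivalence $\Pi_XY\to\Pi_XY'$.

*Proof.* (a) Let $F,G:\Pi_DY$ return $y$ and $y'$ respectively. Since $r^*F=r^*G$, a homotopy inverse of $r^*$ gives a path $F\sim G$. Given $f,g,h$, apply
$$K\longmapsto\lambda x.\,K(x,fx,gx,hx)$$
to this path. By $\beta$ and $\eta$, the result is a path $e(h):f\sim g$. Put $\mathrm{ext}(h)=e(\lambda x.\mathrm{refl}_{fx})^{-1}\cdot e(h)$. The inverse law gives the computation path.

(b) First let $Y$ be a single type. Then $\Pi_XY$ satisfies extensionality, by iteration. With $k:\Pi_{X'}w^*Y$ as a parameter, lift $k(x')$ along $w$. This gives $l(k,x):Y(x)$ with $l(k,wx')\sim k(x')$. Hence $\mathrm{Id}(l(w^*f,x),fx)$ has a term when $x=wx'$, and so, by lifting, for general $x$. By extensionality, $k\mapsto\lambda x.\,l(k,x)$ is a homotopy inverse of $w^*$.

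For a telescope $Y$, the map $w^*$ is triangular, with diagonal entries of the kind just treated. So it is an equivalence. By (a), all $\Pi_XY$ now satisfy extensionality. Thus postcomposition, which is strictly functorial, preserves homotopies and hence equivalences. ∎

The proofs in this section, including those of (F1) and (F2), are explicit. They turn witnesses of the hypotheses into witnesses of the conclusions by expressions in the operations of $\mathbf C$. The shape of each expression depends only on the lengths of the telescopes involved.

## 3. Reedy types and their type formers

Let $\mathbf C$ be any CwA, and put $\partial i=[i]\setminus\{\mathrm{id}\}$. All recursions on $I$ treat $i$ after the targets of the arrows in $\partial i$.

Let $x$ be a family indexed by $[i]$ or $\partial i$, and let $\alpha:i\to j$ be one of its indices. Define the $[j]$-indexed family $\alpha x$ by $(\alpha x)_\beta=x_{\beta\alpha}$. Then $\beta(\alpha x)=(\beta\alpha)x$. Write $\partial x$ for $x$ with its identity entry removed. For a diagram $\Gamma$ and $\gamma:\Gamma_i$, write $\alpha\gamma=\Gamma_\alpha(\gamma)$.

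A *Reedy type* $A$ over $\Gamma$ is a family of types $A^i$ over $\Gamma_i.A_{\partial i}$, where, recursively,
$$A_{\partial i}(\gamma)=\big(\,x_\alpha:A^j(\alpha\gamma;\,\partial\alpha x)\,\big)_{\alpha:i\to j\text{ in }\partial i},\qquad A_i=A_{\partial i}.A^i. \tag{1}$$
The variables are listed in the order of $\partial i$. This telescope is well formed: the entries $x_{\beta\alpha}$ of $\partial\alpha x$ precede $x_\alpha$, and their declared types say exactly that $\partial\alpha x:A_{\partial j}(\alpha\gamma)$.

We call $A^i$ the *component* and $A_i$ the *level* of $A$ at $i$. These are the strict Reedy types of [KL21], whose canonical matching object is $\Gamma_i.A_{\partial i}$.

Define extension, and substitution along $f:\Delta\to\Gamma$, by
$$(\Gamma.A)_i=\Gamma_i.A_i,\qquad \alpha(\gamma,x)=(\alpha\gamma,\alpha x),\qquad (f^*A)^i(\delta;x)=A^i(f_i\delta;x).$$
Naturality of $f$ gives $(f^*A)_{\partial i}=f_i^*A_{\partial i}$ by induction. So substitution is well defined and strictly functorial, and its squares are levelwise pullbacks. With the constant terminal diagram, this makes $\mathbf C^I$ a CwA.

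A CwA map acts componentwise, since it preserves (1). An ordered discrete opfibration acts by $(u^*A)^j=A^{uj}$, since it identifies the ordered index sets in (1). Both actions are strictly functorial CwA maps.

By naturality, a term $a$ of $A$ is the same as a family of components
$$a^i(\gamma):A^i(\gamma;a_{\partial i}(\gamma)),\qquad\text{where } a_{\partial i}(\gamma)=(a^j(\alpha\gamma))_{\alpha:i\to j\text{ in }\partial i}.$$
In particular, a map $f:A\to B$ of Reedy types has components $f^i:A^i(x)\to B^i(f_{\partial i}x)$. **The maps $f_{\partial i}$ and $f_i$ are triangular, and their diagonal entries are substitution instances of the components of $f$.** The same holds for telescopes of Reedy types, after sorting the variables by $\alpha$. From now on we often suppress $\gamma$.

### Stability and functoriality

Call a construction *uniform* if its component at $i$ is an expression over $\Gamma_i$ in the operations of $\mathbf C$, subject to two conditions:

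- its shape depends only on the ordered coslice $i/I$ and the lengths of the input telescopes;
- its arguments are components of the inputs, substituted along $\Gamma_\alpha$ for $\alpha\in[i]$, and components of the outputs, substituted along $\Gamma_\alpha$ for $\alpha\in\partial i$.

By induction on $i$, a uniform construction commutes with substitution, because the operations of $\mathbf C$ do and maps of diagrams are natural. It commutes with CwA maps preserving those operations. It also commutes with ordered discrete opfibrations, because they induce isomorphisms of ordered coslices.

All the logical structure below is defined uniformly. This accounts for every stability and functoriality claim about it.

### Products

Define
$$(\Pi_AB)^i(f)=\prod_{x:A_i}B^i\big(x;\ (f_\alpha(\alpha x))_{\alpha\in\partial i}\big). \tag{2}$$
By (2) at the target $j$ of $\alpha$, the term $f_\alpha(\alpha x)$ has type $B^j(\alpha x;(f_{\beta\alpha}(\beta\alpha x))_\beta)$. So the displayed family lies in $B_{\partial i}(x)$, as required. Put
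$$\mathrm{app}^i(f,x)=f_{\mathrm{id}}(x),\qquad(\lambda b)^i=\lambda x.\,b^i(x).$$
The second term is well typed by the $\beta$-rule at earlier objects. The $\beta$-rule holds in each component, and so does $\eta$ if it holds in $\mathbf C$.

### Unit, sums and identity types

We define each type former together with its constructor $c$, so that *every component $c^i$ is the corresponding constructor of $\mathbf C$*. Lemma 2(a) then gives an eliminator for $c_{\partial i}$ at the start of stage $i$, and one for $c_i$ at its end. Put
$$
\begin{aligned}
1^i&=1,\\
(\Sigma_AB)^i(z)&=\sum_{a:A^i(\pi_1z)}B^i\big((\pi_1z,a);\ \pi_2z\big),\\
(\mathrm{Id}_A)^i\big((x,a),(x',a');\,p\big)&=\mathrm{Id}_{A^i(x)}\big(a,\ t(x,x',p,a')\big).
\end{aligned}\tag{3}
$$

In the second line, $\pi_1$ and $\pi_2$ are the projections defined by $\Sigma$-elimination, applied to each entry of $z$. The same line at earlier objects shows that $\pi_1z:A_{\partial i}$ and $\pi_2z:B_{\partial i}(\pi_1z,a)$.

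In the third line, $t$ is defined by the eliminator of $\mathrm{refl}_{\partial i}$, with parameter $a':A^i(x')$, so that
$$t(x,x',p,a'):A^i(x),\qquad t(x,x,\mathrm{refl},a')=a'.$$

When $z=(\mathrm{pair}(x_\alpha,y_\alpha))_\alpha$, the second line becomes $\Sigma_{a:A^i(x)}B^i((x,a);y)$. When $x'=x$ and $p=\mathrm{refl}$, the third becomes $\mathrm{Id}_{A^i(x)}(a,a')$. So in each case we may take $c^i$ to be the constructor of $\mathbf C$, and the recursion continues.

It remains to give an eliminator for $c$ in $\mathbf C^I$. Given $E,T,d$, define $s^i$ by applying the eliminator of $c_i$ to the parameters $E_i$, the type $T^i(y,e;s_{\partial i}(y,e))$ and the term $d^i$. This is well typed because $s_{\partial i}(c_ix,e)=d_{\partial i}(x,e)$ by induction. The computation rule holds in each component.

This proves part 1, except for extensionality.

## 4. The lifting lemma

From now on $\mathbf C$ has Id-types. A *cosieve* in $I$ is a full subcategory containing every arrow out of each of its objects.

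**Lemma 4.** Let $w:\Delta\to\Gamma$ be a map of diagrams such that every $w_i$ lifts terms. For a Reedy type $A$ over $\Gamma$ and a term $a$ of $w^*A$, there are a term $\bar a$ of $A$ and a path $p:w^*\bar a\sim a$. Any such pair given over a cosieve extends to one over $I$. Moreover, $w$ lifts terms in $\mathbf C^I$.

*Proof.* By (3), at an object $i$ outside the cosieve we need a term $\bar a^i(\gamma):A^i(\gamma;\bar a_{\partial i}(\gamma))$ and a path
$$p^i(\delta):\ \bar a^i(w_i\delta)\ \sim\ t\big(\bar a_{\partial i}(w_i\delta),\,a_{\partial i}(\delta),\,p_{\partial i}(\delta),\,a^i(\delta)\big).$$
The right side is already defined. Lift it along $w_i$.

For the last assertion, apply this to each $w.E$, whose levels $w_i.E_i$ lift terms. ∎

**Corollary 5.** For a map $f:A\to B$ of Reedy types, the following are equivalent:

- (i) $f$ is an equivalence in $\mathbf C^I$;
- (ii) every level $f_i$ is an equivalence;
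- (iii) every component $f^i$ is an equivalence.

*Proof.* Conditions (ii) and (iii) are equivalent by Lemma 2(b) and induction on $i$. Lemmas 4 and 1 show that (ii) implies (i). Conversely, for any Reedy type $T$, the eliminator of $\mathrm{refl}_i$ gives a map $(\mathrm{Id}_T)_i\to\mathrm{Id}_{T_i}$. So homotopies in $\mathbf C^I$ give levelwise homotopies, and (i) implies (ii). ∎

### End of the proof of part 1

Suppose that $\mathbf C$ has $\Pi_{\rm ext}$. We apply Lemma 3(a) in $\mathbf C^I$ to $r:A.B\to A.B.B.\mathrm{Id}_B$.

Iterating (2) shows that it also holds with a telescope of Reedy types in place of $A$. Hence the component $(r^*)^i$ is precomposition with $r_i$. The map $r_i$ has an eliminator, so $(r^*)^i$ is an equivalence by Lemmas 1 and 3(b). By Corollary 5, $r^*$ is an equivalence. Lemma 3(a) now gives $\mathrm{ext}$ and its computation path.

This construction combines the explicit operations of §2 with the recursions of §3 and Lemma 4. It is therefore uniform. ∎

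### Proof of part 3(a)

A *structured equivalence* is a map $f$ together with maps $g,g'$ and homotopies $\eta:fg\sim\mathrm{id}$ and $\varepsilon:g'f\sim\mathrm{id}$. A CwA map $F$ is a *local fibration* if it has two properties:

- every structured equivalence $FA\to B$ lifts strictly, with all its data, to one $A\to\bar B$;
- for every term $a$, every path $Fa\sim a'$ lifts strictly to a path starting at $a$.

An injective $u$ identifies $J$ with a cosieve in $I$. Let $(f,g,\eta,g',\varepsilon)$ be a structured equivalence $u^*A\to B$. We extend it in three steps.

1. Extend $B$ and $g$: for $i\notin J$, put $\bar B^i(y)=A^i(\bar g_{\partial i}y)$ and $\bar g^i=\mathrm{id}$. By Corollary 5 over $J$, all components of $\bar g$ are equivalences. So $\bar g$ is an equivalence, and its levels lift terms.
2. Over $J$, the pair $(f,\eta)$ is a lift of the variable $y:\bar B$ along $\bar g$. Extend it by Lemma 4. Then $\bar f$ is an equivalence by 2-out-of-3, so its levels lift terms.
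3. Over $J$, the pair $(g',\varepsilon)$ is a lift of the variable $x:A$ along $\bar f$. Extend it by Lemma 4.

To extend a path with a given starting point, we need at each $i\notin J$ a term of the telescope
$$\big(a':A^i(x'),\ \ \mathrm{Id}(a,t(x,x',p,a'))\big),$$
where $x,x',p,a$ are already defined. Regard these four as variables. By the eliminator of $\mathrm{refl}_{\partial i}$, it suffices to treat $x'=x$ and $p=\mathrm{refl}$, where $(a,\mathrm{refl})$ is such a term.

Thus $\mathbf C^I\to\mathbf C^J$ is a local fibration. The same lifts work in the homotopical sub-CwAs defined next: these are full, and $\bar B$ is homotopical whenever $A$ is, by (H1) below. ∎

## 5. Homotopical diagrams

A diagram $\Gamma$ is *homotopical* if it sends marked arrows to weak equivalences. A CwA map is homotopical if it preserves weak equivalences.

A *levelwise extension* $X$ of $\Gamma$ consists of telescopes $X_i$ over $\Gamma_i$ and maps $\alpha:X_i(\gamma)\to X_j(\alpha\gamma)$ making $\Gamma.X$ a diagram. It is *homotopical* if these maps are equivalences for marked $\alpha$. This applies in particular to Reedy types. By 2-out-of-3 and Lemma 2(b), respectively:

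**(H1)** Being homotopical is invariant under levelwise equivalence over $\Gamma$.

**(H2)** If $X$ is homotopical over $\Gamma$, then $Y$ is homotopical over $\Gamma.X$ if and only if $X.Y$ is homotopical over $\Gamma$.

### Proof of part 2

Homotopical types are stable under substitution. If $\Gamma$ and $A$ are homotopical, then so is $\Gamma.A$: for marked $\alpha:i\to j$, the map $(\Gamma.A)_\alpha$ is an equivalence followed by the weak equivalence $\Gamma_\alpha.A_j$. So we obtain a full sub-CwA $\mathbf C^I_h$. Homotopical ordered discrete opfibrations preserve it, and by Lemma 1 so do homotopical CwA maps.

By fullness, closure under logical structure need only be checked for the type formers. The constructors $\star$, $\mathrm{pair}$ and $\mathrm{refl}$ are levelwise equivalences, since their levels have eliminators. So (H1) and (H2) give closure under unit, $\Sigma$ and Id.

Now assume $\Pi_{\rm ext}$, and that all arrows are marked. Let $A$ and $B$ be homotopical, and put $P=\Pi_AB$. Work over $\gamma:\Gamma_i$. For $\alpha:i\to j$ define
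$$\varphi_\alpha:P_j(\alpha\gamma)\longrightarrow\prod_{x:A_i(\gamma)}B_j(\alpha\gamma,\alpha x),\qquad f\longmapsto\lambda x.\,\big(f_\beta(\beta\alpha x)\big)_{\beta\in[j]}.$$
Both telescopes have one entry for each $\beta:j\to k$, and $\varphi_\alpha$ is triangular. By (2), its diagonal entry at $\beta$ is precomposition with the equivalence $\beta\alpha:A_i(\gamma)\to A_k(\beta\alpha\gamma)$. So $\varphi_\alpha$ is an equivalence, by Lemmas 3(b) and 2(b).

Let $\alpha_*$ be postcomposition with the equivalence $\alpha:B_i(\gamma,x)\to B_j(\alpha\gamma,\alpha x)$. It is an equivalence by Lemma 3(b). We have
$$\varphi_\alpha\circ\alpha=\alpha_*\circ\varphi_{\mathrm{id}},$$
since both sides send $f$ to $\lambda x.(f_{\beta\alpha}(\beta\alpha x))_\beta$. By 2-out-of-3, $\alpha:P_i(\gamma)\to P_j(\alpha\gamma)$ is an equivalence. ∎

## 6. Homotopy equivalences of index categories

A CwA map $F$ is a *local equivalence* if it has two properties:

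- *weak type lifting*: every type over $F\Gamma$ is equivalent to $FA$ for some type $A$ over $\Gamma$;
- *weak term lifting*: every term of $FA$ is joined by a path to $Fa$ for some term $a$ of $A$.

Let $\mathcal L(\Gamma)$ be the category of homotopical levelwise extensions of $\Gamma$ and natural maps over $\Gamma$. Let $\mathcal H(\Gamma)$ be its localization at the levelwise equivalences, formed in a larger universe if necessary. Every map of diagrams, and every homotopical functor of index categories, acts contravariantly on $\mathcal L$ and on $\mathcal H$.

A *Reedy telescope* is a Reedy type of $\mathbf C^{\rm tel}$, so that its components are telescopes. By (F1), the identity types of §3 and Lemma 4 are available for Reedy telescopes too.

**Lemma 6.** Let $A$ be a homotopical Reedy type or Reedy telescope over $\Gamma$. Then $\mathcal H(\Gamma)(X,A)$ is the set $[X,A]$ of terms of $A$ over $\Gamma.X$ modulo paths.

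*Proof.* The levelwise equivalence $\mathrm{refl}:A\to A.A.\mathrm{Id}_A$ is a common section of the two projections. So homotopic maps into $A$ become equal in $\mathcal H(\Gamma)$, and we get a map $q:[X,A]\to\mathcal H(\Gamma)(X,A)$.

By Lemma 4, $[-,A]$ sends levelwise equivalences to bijections. It is therefore a presheaf on $\mathcal H(\Gamma)$. The map $q$ is natural for maps in $\mathcal L(\Gamma)$, hence for all maps in $\mathcal H(\Gamma)$. Its inverse is $\phi\mapsto\phi^*[\mathrm{id}_A]$: this sends $q[f]$ to $[f]$, and naturality gives $q(\phi^*[\mathrm{id}_A])=\phi$. ∎

Let $\mathcal H^+(\Gamma)\subseteq\mathcal H(\Gamma)$ be the full subcategory on those $X$ for which no $X_i$ is the empty telescope. All the actions above preserve it. Its only purpose is to avoid assuming unit types.

**Lemma 7.** Let $w:\Delta\to\Gamma$ be a levelwise weak equivalence.

- (a) Every $X\in\mathcal L(\Delta)$ has a levelwise equivalence $e:X\to w^*A$, where $A$ is a homotopical Reedy telescope over $\Gamma$. If (S) holds and $X\in\mathcal H^+(\Delta)$, then $A$ may be taken to be a Reedy type.
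- (b) The functor $w^*:\mathcal H(\Gamma)\to\mathcal H(\Delta)$ is an equivalence of categories. Under (S), so is its restriction to $\mathcal H^+$.

*Proof.* (a) At stage $i$ we have $e_{\partial i}:X_i\to w_i^*A_{\partial i}$. Since $w_i$ lifts types, there are a telescope $A^i$ over $\Gamma_i.A_{\partial i}$ and an equivalence
$$k:\mathrm{fib}_{e_{\partial i}}\to w_i^*A^i.$$
If $X_i$ is nonempty, so is this fibre, and under (S) we may take $A^i$ to be a type. Put $e^i(x)=k(x,\mathrm{refl})$. Then $e_i$ is the composite of equivalences
$$X_i\longrightarrow w_i^*A_{\partial i}.\mathrm{fib}_{e_{\partial i}}\longrightarrow w_i^*A_i.$$
By (H1), $w^*A$ is homotopical. Each $w_i^*$ reflects equivalences, so $A$ is homotopical too.

(b) Essential surjectivity is (a). By (a) for the identity map, every object of $\mathcal H(\Gamma)$ is isomorphic to a Reedy telescope $A$. By Lemma 6, full faithfulness therefore reduces to bijectivity of $[X,A]\to[w^*X,w^*A]$. This is Lemma 4 for the map $w.X$. ∎

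### Proof of part 3(b)

Call a homotopical functor $f$ between ordered inverse categories *good* if $f^*:\mathcal H(\Gamma)\to\mathcal H(f^*\Gamma)$ is an equivalence for every homotopical diagram $\Gamma$.

Let $\theta:f\Rightarrow g$ have marked components. Then $w=\Gamma\theta:f^*\Gamma\to g^*\Gamma$ is a levelwise weak equivalence. For $X\in\mathcal L(\Gamma)$, the action of $\theta$ is a levelwise equivalence $f^*X\to w^*g^*X$, natural in $X$. Thus $f^*\cong w^*g^*$ on $\mathcal H(\Gamma)$. By Lemma 7(b), $f$ is good if and only if $g$ is.

Let $v$ be a homotopy inverse of $u$. The functors in the connecting zigzags are homotopical by 2-out-of-3, so $uv$ and $vu$ are good. Hence in
$$\mathcal H(\Gamma)\xrightarrow{\,u^*\,}\mathcal H(u^*\Gamma)\xrightarrow{\,v^*\,}\mathcal H(v^*u^*\Gamma)\xrightarrow{\,u^*\,}\mathcal H(u^*v^*u^*\Gamma)$$
both composites of consecutive functors are equivalences. By 2-out-of-6 for equivalences of categories, the first functor is an equivalence. Under (S), the same argument applies to $\mathcal H^+$.

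By Lemma 6, the map $[\varnothing,A]\to[\varnothing,u^*A]$ is now bijective for every homotopical Reedy type $A$. This gives weak term lifting.

Assume (S), and let $B$ be a homotopical Reedy type over $u^*\Gamma$. Then $B\cong u^*A$ for some $A\in\mathcal H^+(\Gamma)$, and by Lemma 7(a) we may take $A$ to be a Reedy type. By Lemma 6, this isomorphism and its inverse are represented by maps of Reedy types that are inverse up to homotopy. This gives weak type lifting.

Finally, $\Sigma$-types imply (S), since $\mathrm{pair}$ is an equivalence by Lemma 1. This completes the proof of the theorem. ∎

## 7. Condition (S) is necessary

**Proposition 8.** Let $\mathbf C$ have Id-types. Then $u^*$ is a local equivalence for every $u$ as in 3(b) if and only if (S) holds. Condition (S) can fail, even in the presence of unit types.

*Proof.* Sufficiency was proved above. For necessity, let $I$ be the poset
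$$2\longleftarrow s\longrightarrow1\longrightarrow0,$$
with any admissible ordering. Mark the identities, $s\to1$ and $s\to2$. Let $u$ be the inclusion of the cosieve $J=\{1\to0\}$, in which only identities are marked.

Define $v:I\to J$ and $h:I\to I$ by fixing $0$ and sending the other three objects to $1$ and to $s$, respectively. The marked arrows are exactly those that $v$ inverts, so they satisfy 2-out-of-6. We have $vu=\mathrm{id}$, and there are transformations $\mathrm{id}\Leftarrow h\Rightarrow uv$ with marked components. So $u$ is a homotopy equivalence.

A telescope $A.B$ of length two defines a Reedy type $T$ over a constant $J$-diagram, with $T^0=A$ and $T^1=B$. Suppose that $T\simeq u^*\bar T$ with $\bar T$ homotopical. By Corollary 5,
$$A.B=T_1\simeq\bar T_1\simeq\bar T_s\simeq\bar T_2.$$
Since $\partial2$ is empty, $\bar T_2$ is a single type. Condition (S) follows by induction on length.

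For the last assertion, take the category of sets, with families of subsets of $\{0,1\}$ as types. Let the unit type be $\{0\}$. Let $\mathrm{Id}(a,a')$ be $\{0\}$ if $a=a'$, and empty otherwise. The constructors are bijections, so they have unique eliminators. Paths imply equality, so equivalences are bijections. Over a point, the telescope $\{0,1\}.\{0,1\}$ has four elements, and hence is not equivalent to a type. ∎
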